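\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\DeclareMathOperator{\im}{im}
\newcommand{\R}{\mathbb R}
\newcommand{\sP}{\mathsf P}
\newcommand{\sR}{\mathsf R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\fG}{\mathfrak G}
\newcommand{\dd}{\mathrm d}

\title[A short proof of generic spectral determination]{A Short Proof of Generic Spectral Determination for $\mathbb Z_2$-Symmetric Semiclassical Schr\"odinger Operators}
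\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $V$ be a potential on $\R^2$ with one reflection symmetry and a nondegenerate, nonresonant well at the origin. Q.~Wei proved that, under a generic condition on the ten-jet of $V$, three layers of the quantum Birkhoff normal form (QBNF) determine the Taylor series of $V$ up to $V(x)\mapsto V(-x)$. We give a short, self-contained proof, based on a first-variation formula for the QBNF and a single rank computation. The generic condition is explicit: it suffices that the $32$ Taylor coefficients of degrees three to ten be algebraically independent over the field generated by the frequencies.
\end{abstract}

\maketitle

\section{Introduction}

The semiclassical form of Kac's question \cite{Kac66} asks whether a potential $V$ can be read off from the eigenvalues of $-\frac{\hbar^2}{2}\Delta+V$ as $\hbar\to0$. At the bottom of a nonresonant well, the eigenvalue asymptotics carry the same information as the quantum Birkhoff normal form \cite{GPU07,CdV09}. What remains is the algebraic problem of inverting the map from Taylor series to normal forms.

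In one dimension, Colin de Verdi\`ere and Guillemin solved this problem when the cubic term is nonzero \cite{CdVG11}. In higher dimensions, Guillemin and Uribe treated potentials that are even in every variable \cite{GU07}, and certain odd terms were allowed in \cite{Hez09,GU11}. For planar potentials with a single reflection symmetry, Wang showed that the $\hbar^0$- and $\hbar^2$-layers suffice if the coefficient of $x_1^3$ is nonzero with known sign and one coefficient is supplied in each odd degree \cite{Wang26}. Wei then proved that the $\hbar^4$-layer generically makes the supplied coefficients unnecessary \cite{Wei26}. The purpose of this paper is to give a simpler proof of Wei's theorem.

\subsection{Statement of the main results}

We follow the normalization of \cite{Wei26}. Fix $v_1,v_2>0$ with $v_1/v_2\notin\mathbb Q$, and put $\Bbbk=\mathbb Q(v_1,v_2)$. Let $\sP_m$ be the space of real homogeneous polynomials of degree $m$ in $x=(x_1,x_2)$ that are even in $x_2$, so that $\dim\sP_m=\lfloor m/2\rfloor+1$. Let $\cV_v$ be the set of formal potentials
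\[
 V=\tfrac12(v_1x_1^2+v_2x_2^2)+V_3+V_4+\cdots,\qquad
 V_m=\sum_{j+2k=m}a_{j,2k}x_1^jx_2^{2k}\in\sP_m,
\]
and let $\cV_v^\sigma=\{V\in\cV_v:\sigma a_{30}>0\}$ for $\sigma=\pm1$. The Hamiltonian of $V$ is
\[
 H_V=H_2+V_3+V_4+\cdots,\qquad
 H_2=\tfrac12(v_1\Omega_1+v_2\Omega_2),\qquad \Omega_j=x_j^2+\xi_j^2 .
\]
Its QBNF, constructed in Section~\ref{sec:formal}, is a series
\[
 \cB(V)=H_2+\sum_{r\ge0}\hbar^{2r}B^{[2r]}(\Omega_1,\Omega_2),
\]
whose coefficients $B^{[2r]}$ are called its layers. It is unchanged when $V$ is replaced by $(\iota V)(x)=V(-x)$.

Write $j^mV=(V_3,\dots,V_m)$. The ten-jets form the space $J=\sP_3\oplus\dots\oplus\sP_{10}\cong\R^{32}$. Set
\[
 \fG=\{X\in J:\text{the $32$ coefficients of $X$ are algebraically independent over }\Bbbk\}.
\]
As $\Bbbk$ is countable, $\fG$ is the complement of countably many zero sets of nonzero polynomials. Hence it is a dense $G_\delta$ set of full Lebesgue measure. It is $\iota$-invariant, and $a_{30}a_{12}\ne0$ on $\fG$.

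\begin{theorem}\label{thm:main}
Let $V,W\in\cV_v$ with $j^{10}V\in\fG$. Then
\[
 (B^{[0]},B^{[2]},B^{[4]})(W)=(B^{[0]},B^{[2]},B^{[4]})(V)
 \quad\Longrightarrow\quad W=V\ \text{ or }\ W=\iota V .
\]
If $V$ and $W$ both lie in $\cV_v^\sigma$, the conclusion is $W=V$.

Moreover, $V$ can be reconstructed from these three layers and the sign $\sigma$ of $a_{30}$. The jet $j^{10}V$ is the only real solution with $\sigma a_{30}>0$ of the $33$ polynomial equations \eqref{eq:system}, and each later pair $(V_{2N-1},V_{2N})$ is the only solution of the linear system \eqref{eq:recursion}.
\end{theorem}

This contains Theorems~1.1 and~1.2 of \cite{Wei26}, with the generic sets $\fG\cap\{\sigma a_{30}>0\}$ and $\fG$. Since $j^{10}$ is a coordinate projection, the condition $j^{10}V\in\fG$ is also generic in $\cV_v$ and $\cV_v^\sigma$ for the product topology.

The analytic and spectral versions \cite[Theorems~1.3 and~1.4]{Wei26} follow as well. Let $\cO_v$ be the set of real analytic functions on $\R^2$ whose Taylor series at $0$ lies in $\cV_v$, and let $\cO_v^\sigma$ be the subset where $\sigma a_{30}>0$. Let $\cO_v^{\rm trap}$ consist of those $V\in\cO_v$ that are positive off the origin and have $\{V\le\varepsilon\}$ compact for some $\varepsilon>0$. For such $V$, denote by $\lambda_n^V(\hbar)$ the $n$-th eigenvalue of $-\frac{\hbar^2}{2}\Delta_y+V(\sqrt{v_1}\,y_1,\sqrt{v_2}\,y_2)$. Give $C^\omega(\R^2;\R)$ any vector space topology in which the Taylor coefficients at $0$ are continuous, such as the holomorphic-germ topology used in \cite{Wei26}.

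\begin{theorem}\label{thm:spectral}
The condition $j^{10}V\in\fG$ defines a dense $G_\delta$ subset of each of $\cO_v$, $\cO_v^\sigma$ and $\cO_v^{\rm trap}$. If $V\in\cO_v$ satisfies it and $W\in\cO_v$ has the same first three layers, then $W\in\{V,\iota V\}$. For $V,W\in\cO_v^{\rm trap}$, equality of the layers may be replaced by either of the following:
\begin{enumerate}
\item $\lambda_n^W(\hbar)-\lambda_n^V(\hbar)=O(\hbar^\infty)$ for each fixed $n$;
\item for some small $\delta>0$, the spectra in $[0,\delta]$ agree with multiplicity for all small $\hbar$.
\end{enumerate}
\end{theorem}

\subsection*{Idea of the proof and organization}

Section~\ref{sec:formal} computes the differential of $V\mapsto\cB(V)$ by a version of the Hellmann--Feynman formula \cite{Fey39}. The differential is block triangular, and we read off its diagonal blocks directly. Section~\ref{sec:higher} shows that these blocks are generically injective from degree seven on. It then remains to determine the six-jet, which is done in Section~\ref{sec:initial}. There we select $33$ coefficients of the QBNF, which define a polynomial map $\cI:\R^{32}\to\R^{33}$. If $\cI(W)=\cI(V)$ and $V$ is generic, the image of $\dd\cI_V$ lies in that of $\dd\cI_W$. If the six-jets differ even up to $\iota$, the two images together span $\R^{33}$, which is impossible. Theorem~\ref{thm:spectral} is deduced in the appendix.

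Several ideas come from \cite{Wei26}: the block operators and their one-dimensional defect (see also \cite{Wang26}), the use of $a_{50}$ to detect that defect, and the separation of the cubic terms by a dimension count in which both potentials receive the same perturbation and Fischer's inner product gives surjectivity. The use of algebraically independent coordinates to compare two points of one fibre is borrowed from Connelly's work on rigidity \cite{Con05}.

The simplification has two sources. First, the variation formula replaces the degree-by-degree comparison of homological equations. Second, one rank computation removes the ambiguities in degrees three and five together. In \cite{Wei26}, degree five requires a quadratic equation, a compatibility determinant and an involution exchanging the two roots. Degree three then requires the generic rank of an auxiliary map and Sard's theorem. None of these steps is needed here, and no result of \cite{Wei26} or \cite{Wang26} is assumed.

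\section{Formal normal form and its first variation}\label{sec:formal}

\subsection{The quantum Birkhoff normal form}

We recall the standard construction; compare \cite{CVN08}. Grade $\R[[x,\xi,\hbar^2]]$ by $\deg x_j=\deg\xi_j=1$ and $\deg\hbar=2$. Write $F_m$ for the part of $F$ of degree $m$, and $F_m^{[2r]}$ for the coefficient of $\hbar^{2r}$ in $F_m$. With
\[
 \{A,F\}_q=\sum_{|\alpha|+|\beta|=q}(-1)^{|\beta|}\frac{q!}{\alpha!\,\beta!}\,
 (\partial_\xi^\alpha\partial_x^\beta A)(\partial_x^\alpha\partial_\xi^\beta F),
\]
the Moyal bracket is
\begin{equation}\label{eq:moyal}
 D_AF=\sum_{r\ge0}\frac{(-1)^r\hbar^{2r}}{4^r(2r+1)!}\{A,F\}_{2r+1}
 =\{A,F\}_1-\frac{\hbar^2}{24}\{A,F\}_3+\frac{\hbar^4}{1920}\{A,F\}_5-\cdots .
\end{equation}
It equals $\frac i\hbar$ times the commutator for the associative Moyal product \cite[\S4.3]{Zwo12}, so $[D_A,D_C]=D_{D_AC}$. It commutes with linear symplectic changes of variables. If $A$ is homogeneous of degree $m$, then $D_A$ raises degrees by $m-2$.

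The operator
\[
 LA:=D_AH_2=\sum_{j=1}^2v_j(x_j\partial_{\xi_j}-\xi_j\partial_{x_j})A
\]
multiplies $z^\alpha\bar z^\beta$ by $i\langle v,\alpha-\beta\rangle$, where $z_j=x_j+i\xi_j$. By nonresonance, $\ker L$ consists of the series in $\hbar^2,\Omega_1,\Omega_2$, which are called \emph{resonant}. The projection $\Pi$ onto $\ker L$ along $\im L$ is the average over the rotations $z_j\mapsto e^{i\theta_j}z_j$. It vanishes in odd degrees. Let $L^{-1}$ be the inverse of $L$ on $\im L=\ker\Pi$. In the monomial basis in $x,\xi,\hbar$, the matrix of $L$ has entries in $\Bbbk$, and therefore so do those of $\Pi$ and $L^{-1}(1-\Pi)$.

Let $\sR_{2n}$ be the span of the $\Omega_1^a\Omega_2^b$ with $a+b=n$, and put $\sR_{-2}=0$. Since $\Pi(x_1^{2a}x_2^{2b})=4^{-a-b}\binom{2a}{a}\binom{2b}{b}\Omega_1^a\Omega_2^b$,
\begin{equation}\label{eq:Pi}
 \Pi:\sP_{2n}\longrightarrow\sR_{2n}\quad\text{is an isomorphism for every }n\ge0 .
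\end{equation}

The QBNF is the resonant series $\cB(V)=e^{D_S}H_V$, where $S=S_3+S_4+\cdots$ and $\Pi S=0$. To see that these conditions determine $S$, note that the degree-$m$ part of $e^{D_S}H_V$ is $LS_m+V_m+K_m$. Here $K_3=0$, and $K_m$ is a rational combination of iterated brackets of $H_2$ and the $S_j,V_j$ with $3\le j<m$. So we must take
\begin{equation}\label{eq:construction}
 B_m=\Pi(V_m+K_m),\qquad S_m=-L^{-1}(1-\Pi)(V_m+K_m).
\end{equation}
By induction, the coefficients of $B_m$ and $S_m$ are polynomials over $\Bbbk$ in those of $j^mV$. The rotation $(x,\xi)\mapsto(-x,-\xi)$ commutes with the construction and fixes resonant series, so $\cB(\iota V)=\cB(V)$.

\subsection{The first variation}

\begin{lemma}\label{lem:variation}
For $V\in\cV_v$ with generator $S$, and $U\in\sP_m$ with $m\ge3$,
\[
 \frac{\dd}{\dd t}\Big|_{t=0}\cB(V+tU)=\Pi\,e^{D_S}U .
\]
\end{lemma}

\begin{proof}
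A dot denotes the derivative at $t=0$. In each degree, all sums below are finite and polynomial in the parameters. The commutator identity gives $e^{sD_S}D_Ae^{-sD_S}=D_{e^{sD_S}A}$, so Duhamel's formula reads
\[
 \frac{\dd}{\dd t}\Big|_{t=0}e^{D_S}=\int_0^1e^{sD_S}D_{\dot S}\,e^{(1-s)D_S}\,\dd s=D_Te^{D_S},
 \qquad T=\int_0^1e^{sD_S}\dot S\,\dd s .
\]
Hence $\dot\cB=D_T\cB+e^{D_S}U$. As $\dot\cB$ is resonant, it suffices to show that $\Pi D_T\cB=0$.

Rotations preserve the bracket and fix $\cB$, so $\Pi D_T\cB=D_{\Pi T}\cB$. Resonant series are even under $\xi\mapsto-\xi$, so the left side is even. The right side is odd, because $\Pi T$ and $\cB$ are even and each term of \eqref{eq:moyal} contains an odd number of $\xi$-derivatives. Thus both sides vanish.
\end{proof}

\subsection{The block operators}

For odd $q$ and $F\in\sP_q$, let $\widehat F$ be the polynomial $(L^{-1}F)(0,\xi)$ with $\xi$ renamed $x$. Since $L$ preserves the degree in each pair $(x_j,\xi_j)$, the map $F\mapsto\widehat F$ multiplies each monomial by a constant in $\Bbbk$. We need three of these constants. Put $\kappa=v_1^2-4v_2^2\ne0$. Differentiation gives
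\begin{align*}
 L\bigl(x_1^2\xi_1+\tfrac23\xi_1^3\bigr)&=v_1x_1^3,\\
 L\bigl((v_1^2-2v_2^2)\xi_1x_2^2-2v_1v_2x_1x_2\xi_2-2v_2^2\xi_1\xi_2^2\bigr)&=v_1\kappa\,x_1x_2^2,\\
 L\bigl(x_1^4\xi_1+\tfrac43x_1^2\xi_1^3+\tfrac8{15}\xi_1^5\bigr)&=v_1x_1^5,
\end{align*}
and therefore
\begin{equation}\label{eq:hat}
 \widehat{x_1^3}=\frac{2}{3v_1}x_1^3,\qquad
 \widehat{x_1x_2^2}=-\frac{2v_2^2}{v_1\kappa}x_1x_2^2,\qquad
 \widehat{x_1^5}=\frac{8}{15v_1}x_1^5 .
\end{equation}
If $G$ depends only on $x$, only the terms with $\beta=0$ survive in $\{L^{-1}F,G\}_q$. With $\partial=(\partial_{x_1},\partial_{x_2})$, this gives
\begin{equation}\label{eq:top}
 \{L^{-1}F,G\}_q=q!\,\widehat F(\partial)G\qquad(F\in\sP_q).
\end{equation}

For $N\ge2$, group the QBNF coefficients as
\[
 Y_N=\bigl(B_{2N}^{[0]},B_{2N}^{[2]},B_{2N+2}^{[4]}\bigr)\in\sR_{2N}\oplus\sR_{2N-4}\oplus\sR_{2N-6},
 \qquad Y_N'=\bigl(B_{2N}^{[0]},B_{2N}^{[2]}\bigr).
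\]

\begin{proposition}\label{prop:block}
For $N\ge2$, $Y_N(V)$ depends only on $j^{2N}V$. Its differential with respect to $(V_{2N-1},V_{2N})$ is the linear map $\cL_N^V=(\cA_N^V,\cT_N^V)$ on $\sP_{2N-1}\oplus\sP_{2N}$ given by
\begin{align}
 \cA_N^V(F,G)&=\bigl(\Pi G+\Pi\{S_3,F\}_1,\ \Pi M_VF\bigr),\label{eq:A}\\
 \cT_N^V(F,G)&=\Pi\Bigl(\tfrac12M_V^2G-\tfrac1{16}\widehat V_5(\partial)F\Bigr)+E_N^VF.\label{eq:T}
\end{align}
Here $M_V=\frac14\widehat V_3(\partial)$, and $E_N^V$ is a linear map whose entries are polynomials over $\Bbbk$ in the coefficients of $V_3$ and $V_4$.
\end{proposition}

\begin{proof}
Write $D_j=D_{S_j}$. For $U\in\sP_m$, the series $e^{D_S}U$ starts in degree $m$, and its parts of degrees $m,m+1,m+2,m+3$ are
\begin{equation}\label{eq:four}
 U,\qquad D_3U,\qquad\bigl(D_4+\tfrac12D_3^2\bigr)U,\qquad
 \bigl(D_5+\tfrac12(D_3D_4+D_4D_3)+\tfrac16D_3^3\bigr)U .
\end{equation}
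We examine them in turn. The first contains no $\hbar$.

Since $S_3=-L^{-1}V_3$ is a cubic in $(x,\xi)$, \eqref{eq:moyal} and \eqref{eq:top} show that the second is $\{S_3,U\}_1+\hbar^2M_VU$.

Since $S_4$ is a quartic in $(x,\xi)$ plus a constant multiple of $\hbar^2$, $D_4U$ has no $\hbar^4$-term. As $M_VU$ again depends only on $x$, the $\hbar^4$-coefficient of the third is $\frac12M_V^2U$.

In the fourth, $V_5$ enters only through the summand $-L^{-1}V_5$ of $S_5$, by \eqref{eq:construction}. This summand contributes $-\frac{5!}{1920}\widehat V_5(\partial)U=-\frac1{16}\widehat V_5(\partial)U$ to the $\hbar^4$-coefficient. All other contributions are linear in $U$ and polynomial over $\Bbbk$ in $V_3,V_4$.

Now apply Lemma~\ref{lem:variation}. For $m>2N$, only the first two terms of \eqref{eq:four} can have degree at most $2N+2$. They have degree greater than $2N$ and no $\hbar^4$-term, so $Y_N$ does not depend on $V_m$. The cases $m=2N$ and $m=2N-1$ give \eqref{eq:A} and \eqref{eq:T}.
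\end{proof}

The map $\cA_N^V$ depends only on $V_3$, and $\cL_N^V$ only on $j^5V$. Suppose that $V$ and $W$ agree through degree $2N-2$, and put $u=(W_{2N-1}-V_{2N-1},W_{2N}-V_{2N})$. Integrating along the segment from $V$ to $W$, we obtain
\begin{align}
 Y_N'(W)-Y_N'(V)&=\cA_N^Vu\qquad\text{if }W_3=V_3,\label{eq:diffA}\\
 Y_N(W)-Y_N(V)&=\cL_N^Vu\qquad\text{if }N\ge4.\label{eq:diffL}
\end{align}

\section{Generic recovery of the higher terms}\label{sec:higher}

We first identify the direction that the first two layers miss, and then show that the third layer detects it. The following lemma goes back to Fischer \cite{Fis18}.

\begin{lemma}\label{lem:fischer}
If $0\ne p\in\sP_e$ and $m\ge e$, then $p(\partial):\sP_m\to\sP_{m-e}$ is surjective.
\end{lemma}

\begin{proof}
The pairing $\langle f,g\rangle=(f(\partial)g)(0)$ is an inner product, since $\langle x^\alpha,x^\beta\rangle=\alpha!\,\delta_{\alpha\beta}$. The adjoint of $p(\partial)$ is multiplication by $p$, which is injective.
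\end{proof}

\begin{lemma}\label{lem:kernel}
Let $a_{12}\ne0$ and $N\ge2$. Then $\cA_N^V$ maps onto $\sR_{2N}\oplus\sR_{2N-4}$. Its kernel is spanned by a pair $(\Phi_N,\Psi_N)$ with coefficients in $\Bbbk(a_{30},a_{12})$, in which the coefficient of $x_1^{2N-1}$ in $\Phi_N$ is $1$.
\end{lemma}

\begin{proof}
By \eqref{eq:hat}, $M_V=\partial_{x_1}(\mu\partial_{x_1}^2+\nu\partial_{x_2}^2)$ with $\mu,\nu\in\Bbbk(a_{30},a_{12})$ and $\nu\ne0$. By Lemma~\ref{lem:fischer}, it maps the $N$-dimensional space $\sP_{2N-1}$ onto the $(N-1)$-dimensional space $\sP_{2N-4}$. Choose $\lambda\in\mathbb C$ with $\mu+\nu\lambda^2=0$. Then the kernel of $M_V$ is spanned by
\[
 \Phi_N=\tfrac12\bigl((x_1+\lambda x_2)^{2N-1}+(x_1-\lambda x_2)^{2N-1}\bigr),
\]
which involves only powers of $\lambda^2=-\mu/\nu$. The lemma now follows from \eqref{eq:A} and \eqref{eq:Pi}, with $\Psi_N\in\sP_{2N}$ defined by $\Pi\Psi_N=-\Pi\{S_3,\Phi_N\}_1$.
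\end{proof}

\begin{proposition}\label{prop:injective}
If $j^{10}V\in\fG$, then $\cL_N^V$ is injective for every $N\ge4$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:kernel}, we must show that $\cT_N^V(\Phi_N,\Psi_N)\ne0$. Let $K$ be the field generated over $\Bbbk$ by the coefficients of $j^5V$ other than $a_{50}$. By \eqref{eq:T} and \eqref{eq:hat},
\[
 \cT_N^V(\Phi_N,\Psi_N)=C-\frac{a_{50}}{30v_1}\,\Pi\,\partial_{x_1}^5\Phi_N ,
\]
where $C$ and $\Pi\,\partial_{x_1}^5\Phi_N$ have coefficients in $K$. The latter is nonzero by \eqref{eq:Pi}, because $\Phi_N$ contains $x_1^{2N-1}$. Since $a_{50}\notin K$, the right side cannot vanish.
\end{proof}

\section{Separation and determination of the initial jet}\label{sec:initial}

\subsection{Separation of the six-jet}

Consider
\[
 \cI=(Y_2',Y_3',Y_4,Y_5):J\cong\R^{32}\longrightarrow\R^{4+6+10+13}=\R^{33}.
\]
By \eqref{eq:construction} and Proposition~\ref{prop:block}, this is a well-defined polynomial map with coefficients in $\Bbbk$. We write $\cI(V)$ and $\dd\cI_V$ for its value and differential at $j^{10}V$.

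\begin{lemma}\label{lem:generic}
If $X\in\fG$, $Z\in J$ and $\cI(Z)=\cI(X)$, then $\im\dd\cI_X\subset\im\dd\cI_Z$.
\end{lemma}

\begin{proof}
The coordinates $X_1,\dots,X_{32}$ are algebraically independent, so each $\partial/\partial X_i$ is a $\Bbbk$-derivation of the field $\Bbbk(X)$. In characteristic zero, a derivation of a field extends to every finitely generated extension \cite[Chapter~VIII, \S5]{Lan02}. Extend $\partial/\partial X_i$ to a derivation $\delta_i$ of $\Bbbk(X,Z)\subset\R$, and apply it to the equation $\cI(X)=\cI(Z)$. By the chain rule, the $i$-th column of $\dd\cI_X$ equals $\dd\cI_Z(\delta_iZ)$, where $\delta_iZ\in\R^{32}$.
\end{proof}

\begin{proposition}\label{prop:separation}
Let $V,W\in\cV_v$ satisfy $j^{10}V\in\fG$ and $\cI(W)=\cI(V)$. Then $j^6W=j^6V$ or $j^6(\iota W)=j^6V$.
\end{proposition}

\begin{proof}
Suppose that neither equality holds. Replacing $W$ by $\iota W$ if $W_3=-V_3$, we may assume that either $W_3\ne\pm V_3$ or $W_3=V_3$. We claim that, for $N=4,5$,
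\begin{equation}\label{eq:claim}
 \im\bigl(\cL_N^V-\cL_N^W\bigr)\supset0\oplus0\oplus\sR_{2N-6}.
\end{equation}

\emph{Case 1: $W_3\ne\pm V_3$.} By \eqref{eq:hat}, $\widehat W_3\ne\pm\widehat V_3$, so $p=\widehat V_3^{\,2}-\widehat W_3^{\,2}$ is a nonzero element of $\sP_6$. For $G\in\sP_{2N}$, Proposition~\ref{prop:block} gives
\[
 \bigl(\cL_N^V-\cL_N^W\bigr)(0,G)=\bigl(0,\ 0,\ \tfrac1{32}\Pi\,p(\partial)G\bigr).
\]

\emph{Case 2: $W_3=V_3$.} Equation \eqref{eq:diffA} in degree four gives $\Pi(W_4-V_4)=0$, so $W_4=V_4$. In degree six it gives $(W_5-V_5,W_6-V_6)=t(\Phi_3,\Psi_3)$ for some $t\in\R$, by Lemma~\ref{lem:kernel}. Here $t\ne0$, because $j^6W\ne j^6V$. As $\Phi_3$ contains $x_1^5$, \eqref{eq:hat} shows that $p=\widehat W_5-\widehat V_5=t\widehat\Phi_3$ is a nonzero element of $\sP_5$. For $F\in\sP_{2N-1}$, Proposition~\ref{prop:block} and $j^4W=j^4V$ give
\[
 \bigl(\cL_N^V-\cL_N^W\bigr)(F,0)=\bigl(0,\ 0,\ \tfrac1{16}\Pi\,p(\partial)F\bigr).
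\]

In both cases, \eqref{eq:claim} follows from Lemma~\ref{lem:fischer} and \eqref{eq:Pi}.

Now consider the linear map
\[
 J\oplus J\longrightarrow\R^{33},\qquad(U,U')\longmapsto\dd\cI_VU-\dd\cI_WU' .
\]
Split each copy of $J$ into the blocks $\sP_{2N-1}\oplus\sP_{2N}$, $2\le N\le5$. By Proposition~\ref{prop:block}, the map is block triangular, with diagonal blocks
\[
 (u,u')\mapsto\cA_N^Vu-\cA_N^Wu'\quad(N=2,3),\qquad
 (u,u')\mapsto\cL_N^Vu-\cL_N^Wu'\quad(N=4,5).
\]
The blocks with $N=2,3$ are surjective because $\cA_N^V$ is. For $N=4,5$, the choice $u'=0$ attains any prescribed values in the first two components. By \eqref{eq:claim}, adding a pair with $u'=u$ then adjusts the third component freely. So all diagonal blocks are surjective, and
\[
 \im\dd\cI_V+\im\dd\cI_W=\R^{33}.
\]
By Lemma~\ref{lem:generic}, the left side equals $\im\dd\cI_W$, which has dimension at most $32$. This is a contradiction.
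\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Equality of the three layers gives $Y_N(W)=Y_N(V)$ for all $N\ge2$. By Proposition~\ref{prop:separation}, after replacing $W$ by $\iota W$ if necessary, $j^6W=j^6V$. Suppose that $j^{2N-2}W=j^{2N-2}V$ for some $N\ge4$. Then \eqref{eq:diffL} and Proposition~\ref{prop:injective} give $j^{2N}W=j^{2N}V$. By induction, $W=V$. Since $\iota$ reverses the sign of $a_{30}$, no replacement occurs when $V,W\in\cV_v^\sigma$.

For the reconstruction, observe that the argument up to and including $N=5$ uses only $\cI(W)=\cI(V)$. Hence $j^{10}V$ is the only $X\in J$ with $\sigma a_{30}(X)>0$ that solves
\begin{equation}\label{eq:system}
 \cI(X)=\cI(V).
\end{equation}
The right side consists of $33$ of the given QBNF coefficients, and the polynomials on the left are computed by \eqref{eq:construction}. For $N\ge6$, let $V^{<N}$ be the truncation of $V$ after degree $2N-2$. By \eqref{eq:diffL},
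\begin{equation}\label{eq:recursion}
 \cL_N^V(V_{2N-1},V_{2N})=Y_N(V)-Y_N(V^{<N}).
\end{equation}
The operator $\cL_N^V$ is injective and is known from $j^5V$. The right side is known from the data and the terms already recovered. Thus \eqref{eq:recursion} determines $(V_{2N-1},V_{2N})$.
\end{proof}

\appendix

\section{Analytic potentials and spectral data}

\begin{proof}[Proof of Theorem~\ref{thm:spectral}]
The condition $j^{10}V\in\fG$ defines a $G_\delta$ set because $j^{10}$ is continuous. For density, we use a damped polynomial perturbation, as in \cite[Appendix~A]{Wei26}. Given $V$ in one of the three classes, choose $Q\in J$ with $j^{10}V+Q\in\fG$. Regard $Q$ as a polynomial in $x$, and put
\[
 V^t=V+t\,e^{-|x|^{10}}Q,\qquad\text{so that}\qquad j^{10}V^t=j^{10}V+tQ .
\]
A nonzero polynomial over $\Bbbk$ does not vanish at $j^{10}V^1$, so it has finitely many zeros on this line. Hence $j^{10}V^t\in\fG$ for all but countably many $t$. Also $V^t\to V$ as $t\to0$.

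It remains to check that $V^t$ stays in the class of $V$ for small $t$. This is clear for $\cO_v$ and $\cO_v^\sigma$. If $V\in\cO_v^{\rm trap}$, then $V\ge c\min(|x|^2,1)$ for some $c>0$, while $|e^{-|x|^{10}}Q|\le C\min(|x|^2,1)$. So $V^t\ge V/2$ for small $t$, and $V^t\in\cO_v^{\rm trap}$.

An analytic function on $\R^2$ is determined by its Taylor series at $0$, so the assertion about layers follows from Theorem~\ref{thm:main}.

For the spectral assertion we use the theorem of Guillemin, Paul and Uribe \cite{GPU07}, in the form given in \cite[Theorem~1.1]{CdV09}. Suppose that a Hamiltonian has a unique global minimum, which is nondegenerate with rationally independent frequencies, and that its lower limit at infinity exceeds this minimum. Then the eigenvalues $\lambda_n(\hbar)$, each taken modulo $O(\hbar^\infty)$, determine the QBNF.

For $V\in\cO_v^{\rm trap}$ these hypotheses hold for $H_V$, and the dilation $x_j=\sqrt{v_j}\,y_j$ conjugates the Schr\"odinger operator to the Weyl quantization of $H_V$. Since $V$ and $W$ have the same labelled frequencies, condition (1) gives $\cB(W)=\cB(V)$. Condition (2) implies (1), because each fixed eigenvalue tends to $0$ with $\hbar$.
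\end{proof}

\end{document}
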